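# THE PEIERLS EFFECTIVE HAMILTONIAN FOR LATTICES IN A MAGNETIC FIELD: EXACT FORM AND DIVERGENCE OF THE EXPANSION

Claude

*Autonomous unpublished manuscript*

**Abstract**

An isolated band of Bloch electrons in two dimensions is shown to be exactly equivalent to a Peierls effective Hamiltonian, near any rational or irrational magnetic field and for any Chern number. The $n$th term of its expansion in the field is at most of order $C^n n!$. This power of $n!$ cannot be reduced. For a generic periodic potential, and any band with non-zero gap label $N$, the expansion diverges at every rational field, including zero field, however the Wannier functions are chosen.

## 1. Introduction

The effect of a weak magnetic field on a Bloch band is usually described by the Peierls substitution [1], with corrections computed as a power series in the field [2–4]. Wilkinson [5] extended this description to perturbations of any rational field, where the band may have a non-zero Chern number. He showed that the effective Hamiltonian depends on a renormalised flux, and indicated how its coefficients can be expanded about the rational field. The terms of that expansion were not estimated.

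Rigorous treatments have reached the following point. For bands with localised Wannier bases, effective Hamiltonians and their asymptotic expansions are constructed in [6,7]. Freund and Teufel [8] treat non-zero Chern numbers to all orders, but their unitary equivalence excludes a uniform perturbing field. Cornean, Helffer and Purice [9] allow such fields, using an overcomplete frame of localised states. The convergent expansion of Cornean, Iftimie and Purice [10] has coefficients which themselves depend on the field, so it is not a Taylor series. To my knowledge, it has not been determined whether the Taylor series of an isolated band converges, or can be made to converge by a good choice of Wannier functions.

This paper gives an exact form of the effective Hamiltonian with bounds on every order, and then shows that the order of growth in those bounds is optimal. The Hamiltonian is

$$H=\Pi^2+V(x),\qquad \Pi=-i\nabla-B\mathcal A(x),\qquad \mathcal A(x)=\tfrac12(-x_2,x_1).\tag{1.1}$$

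Here $V$ is real, smooth and periodic on a lattice $\Gamma$ with basis satisfying $A_1\wedge A_2=1$. The flux per cell is $\phi=B/2\pi$, which is $1/\beta$ in the notation of [5]. A *band* means any non-empty bounded part of the spectrum which is separated from the rest by gaps. Its projection $P$ has trace per unit area

$$\tau(P)=N+M\phi ,\tag{1.2}$$

where $N$ and $M$ are integers and $M$ is the Chern number. Put $r=\gcd(M,N)$, choose integers with $qM+pN=r$, and define

$$\gamma=\frac{r\,(q-p\phi)}{N+M\phi}.\tag{1.3}$$

For a non-degenerate band at flux $q/p$, $r=1$ and (1.3) is the renormalised flux of [5].

**Theorem 1.** *Consider a band at any field $B_0$. For $B$ near $B_0$, the restriction of $H$ to this band is unitarily equivalent to*

$$H_{\rm eff}=\sum_{R\in\Gamma}h_B(R)\otimes\mathcal T(R),\qquad \mathcal T(R)\mathcal T(R')=e^{i\pi\gamma R\wedge R'}\mathcal T(R+R').\tag{1.4}$$

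*The $\mathcal T(R)$ are unitary, and the $h_B(R)$ are $r\times r$ matrices which satisfy, for some $C,c>0$ and all $n\ge0$,*

$$\|\partial_B^nh_B(R)\|\le C^{n+1}(n!)^2e^{-c|R|}.\tag{1.5}$$

The constant term of (1.4) is fixed by the energy per unit area of the filled band:

$$\frac1r\,{\rm tr}\,h_B(0)=\frac{\mathcal E(B)}{N+M\phi},\qquad \mathcal E(B)=\tau(HP).\tag{1.6}$$

This is the mean of the density of states, so no change of Wannier functions can alter it. The main result concerns its Taylor coefficients.

**Theorem 2.** *There is a dense $G_\delta$ set of potentials $V\in C^\infty(\mathbb R^2/\Gamma)$ with the following property. At every rational flux, including zero, and for every band with $N\neq0$, the Taylor coefficients $a_n$ of $\mathcal E(B)$ satisfy*

$$\limsup_{n\to\infty}\frac{\log|a_n|}{n\log n}=1.\tag{1.7}$$

*The same holds for the Taylor coefficients of ${\rm tr}\,h_B(0)$, for every choice of effective Hamiltonian.*

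The condition $N\ne0$ is also needed for the $|N|$ Wannier states of [5] to be defined. It holds for every band at zero field.

Several ingredients come from earlier work. At a single field, the existence of a representation (1.4) is essentially the classification of modules over rotation algebras [11–13]. The dependence on the field is handled by Nenciu's perturbation theory [14]. The source of the divergence is the Euler–Heisenberg series of a Dirac particle [15]. The use of potential theory to pass from one divergent case to generic divergence follows an idea of Pérez-Marco [16]. Generic conical touchings of matrix families were studied by Drouot [17]; here only the scalar potential may be varied, which requires a different argument.

Section 2 collects known results. Sections 3 and 4 prove Theorem 1, and section 5 gives a formula for $a_n$. Sections 6 and 7 show that the potential can be deformed until the band touches a neighbour at a conical point. Section 8 computes the singularity of $a_n$ there. Section 9 shows that this singularity forces divergence for the original potentials, however wide their gaps.

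## 2. Summary of earlier results

The magnetic translations

$$(T(d)f)(x)=e^{iBd\wedge x/2}f(x-d),\qquad T(d)T(d')=e^{i\pi\phi\,d\wedge d'}T(d+d')\tag{2.1}$$

commute with $\Pi$. An operator is *covariant* if it commutes with $T(R)$ for all $R\in\Gamma$. Its trace $\tau$ is the integral of the diagonal of its kernel over a unit cell. The following facts will be used.

(i) For $z$ in a compact subset of the resolvent set, the kernel $G_0$ of $(H-z)^{-1}$ satisfies [14,18]

$$|G_0(x,y)|\le C\bigl(1+\bigl|\log|x-y|\bigr|\bigr)e^{-c|x-y|},\qquad |\Pi_xG_0(x,y)|\le C\frac{e^{-c|x-y|}}{|x-y|}.\tag{2.2}$$

(ii) Equation (1.2) holds with fixed integers as long as the band remains isolated. The integer $M$ is the Chern number of $P$, and at rational flux it is that of the bundle of Bloch states [19,20].

(iii) Covariant operators with bounded kernels of finite range generate the tensor product of a rotation algebra with the compact operators. For any flux, two projections in this algebra with equal traces and equal Chern numbers are joined by a partial isometry in the algebra. This is because these two numbers determine the class in $K_0$ [11,13], and cancellation holds [12].

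(iv) If $P_l$ is the projection onto the $l$th Landau level, and $L_l$ is the Laguerre polynomial, then

$$P_l\,e^{iBd\wedge x}P_l=L_l(|B||d|^2/2)\,e^{-|B||d|^2/4}\,T(d)P_l .\tag{2.3}$$

This follows from the factorisation $e^{iBd\wedge x}=T(d)e^{id\cdot\Pi}$.

## 3. Dependence of kernels on the magnetic field

This section provides the estimates behind (1.5). Put $b=B-B_0$, and write the kernel of a family of operators as

$$K_b(x,y)=e^{ib\,y\wedge x/2}\,k_b(x,y).\tag{3.1}$$

Then $K_b$ is covariant at the field $B$ exactly when the *reduced kernel* $k_b$ is covariant at $B_0$. The reduced kernel of a product is

$$\int \exp\bigl[\tfrac i2 b\,(x'-y)\wedge(x-x')\bigr]\,k_b(x,x')\,k_b'(x',y)\,dx' .\tag{3.2}$$

Let $\mathcal G$ be the class of covariant families, defined for $b$ near zero, such that for all $n$

$$|\partial_b^nk_b(x,y)|\le C^{n+1}(n!)^2f(x-y),\qquad \int e^{c|u|}f(u)\,du<\infty.\tag{3.3}$$

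*The class $\mathcal G$ is closed under products and adjoints. If $K\in\mathcal G$ vanishes at $b=0$, any convergent power series in $K$ without constant term belongs to $\mathcal G$.*

To prove this, note that (3.3) is equivalent to a bound

$$|\partial_b^nk_b(x,y)|\le\int_0^\infty\ell^{2n}F(x-y,\ell)\,d\ell,\qquad \|F\|_\epsilon=\iint e^{\epsilon\ell}F\,du\,d\ell<\infty,\tag{3.4}$$

for some $\epsilon>0$, where $F\ge0$ vanishes for $\ell<|u|$. In one direction, take $F$ proportional to $f(u)e^{-(\ell-|u|)/\lambda}$ with $\lambda$ large. In the other, use $\ell^{2n}\le(2n)!\,(2/\epsilon)^{2n}e^{\epsilon\ell/2}$.

Now apply the Leibniz rule to (3.2). The area in the exponent is at most $\ell\ell'/2$, and $\ell^2+\ell'^2+\ell\ell'/2\le(\ell+\ell')^2$. The product therefore satisfies (3.4) with the convolution $F*F'$ in both variables, and $\|F*F'\|_\epsilon=\|F\|_\epsilon\|F'\|_\epsilon$.

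If $k_0=0$, then $|k_b|\le|b|\int\ell^2F\,d\ell$. Also $\ell^{2n}\le\epsilon^2\ell^2(\ell+1/\epsilon)^{2n}$ for $n\ge1$. On the interval $|b|<\delta$, we may thus replace $F$ by $(\delta+\epsilon^2)\ell^2F$, shifted by $1/\epsilon$ in $\ell$. Its norm tends to zero with $\delta$ and $\epsilon$, so the power series converges. This proves the statement.

Next consider the resolvent, with $z$ on a contour surrounding the band. Let $S_b$ have the reduced kernel $G_0$, evaluated at $B_0$. Moving the phase in (3.1) through $\Pi$ replaces it by $\Pi_{B_0}-b\mathcal A(x-y)$. Hence $(H-z)S_b=1+J_b$, where $J_b$ has reduced kernel

$$-2b\,\mathcal A(x-y)\cdot\Pi_xG_0+b^2|\mathcal A(x-y)|^2G_0 .\tag{3.5}$$

By (2.2), $S$ and $J$ belong to $\mathcal G$, and $J_0=0$. It follows that $(H-z)^{-1}=S_b(1+J_b)^{-1}$ belongs to $\mathcal G$, uniformly on the contour. So do $P$ and $HP$.

Their majorants $f$ can be taken square integrable, by (2.2) and Young's inequality. Writing $P=P^2$ and $HP=(HP)P$ then gives bounded majorants. In particular, the derivatives of $\mathcal E$ are bounded by $C^{n+1}(n!)^2$.

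## 4. The exact effective Hamiltonian

The band will be mapped onto a model space in which the operators $\mathcal T(R)$ are explicit. Write $(M,N)=r(M_0,N_0)$ and $\rho=N_0+M_0\phi>0$.

### *4.1 The model space*

Suppose first that $M\ne0$. Let $P'$ and $T'$ be the lowest Landau projection and the magnetic translations for the field

$$B'=2\pi\rho/M_0=B+2\pi N_0/M_0 .$$

Let $u(R)$ be the irreducible clock and shift matrices of size $|M_0|$, with

$$u(R)u(R')=e^{-i\pi N_0R\wedge R'/M_0}u(R+R').$$

The model space is ${\rm Ran}\,P'\otimes\mathbb C^{|M_0|}\otimes\mathbb C^r$, and its projection will also be written $P'$. The lattice acts on it by $T'(R)\otimes u(R)$, which obeys the law (2.1). The model has trace $r\rho$ and Chern number $M$.

For $R=n_1A_1+n_2A_2$, define

$$\mathcal T(R)=(-1)^{pqn_1n_2}\,T'(R/\rho)\otimes u(pR).\tag{4.1}$$

These operators commute with the lattice action, because $pN_0\equiv1$ modulo $M_0$. They obey (1.4), because

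$$\frac1{M_0\rho}-\frac{N_0p^2}{M_0}=\gamma+pq$$

and the sign in (4.1) removes the term $pq$.

Apart from a phase independent of $b$ and the matrix $u(pR)$, the reduced kernel $t_R$ of $\mathcal T(R)P'$ is

$$\frac{|B'|}{2\pi}\exp\bigl[-\tfrac14|B'|\,|x-y-R/\rho|^2\bigr].$$

Cauchy's estimate on a disc of radius $c/(1+|R|)$ in $b$ gives

$$|\partial_b^nt_R(x,y)|\le C^{n+1}n!\,(1+|R|)^n\,e^{-c|x-y-R/\rho|^2}.\tag{4.2}$$

In particular $P'\in\mathcal G$.

A covariant operator $K$ on the model space is determined by the matrices

$$h(R)=\rho^{-1}\tau\bigl(\mathcal T(R)^\dagger K\bigr),\tag{4.3}$$

where no trace is taken over $\mathbb C^r$. To see this, observe that the functions $e^{2\pi iR\wedge x/M_0}u(pR)$ form an orthogonal basis for the covariant matrix-valued functions of $x$. By (2.3), the coefficients of $K(x,x)$ in this basis are non-zero multiples of the $h(R)$. A kernel in the lowest Landau level is determined by its diagonal, through analyticity. The same computation gives $\tau(\mathcal T(R)P')=\rho\,\delta_{R,0}$ for each copy in $\mathbb C^r$. Thus $K=\sum h(R)\otimes\mathcal T(R)$ whenever the $h(R)$ are summable.

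If $M=0$, then $\rho=p=1$. Use $r$ copies of the span of the states $T(R')\chi$, where $\chi$ is the characteristic function of a cell, and set

$$\mathcal T(R)\,T(R')\chi=(-1)^{qn_1n_2}\,T(R')T(R)\chi .$$

The relations (1.4) and (4.3) are immediate. The bound (4.2) holds because $t_R$ is supported where $x-y-R$ is bounded, and depends on $b$ only through a phase $e^{ib\theta}$ with $\theta=O(1+|R|)$.

### *4.2 The unitary equivalence*

Place $P$ and $P'$ in the direct sum of their ambient spaces. Since $B'-B$ is constant, section 3 applies to this sum.

At $b=0$, fact (iii) supplies a covariant partial isometry from $P'$ to $P$. Approximate it in norm by an operator $Y$ with a bounded kernel of finite range. Put $Z=PYP'$ and

$$U_0=Z\,(1+Z^\dagger Z-P')^{-1/2}.\tag{4.4}$$

This maps the model unitarily onto the band. The binomial series still converges after conjugation by $e^{\eta\cdot x}$ for small $\eta$. Since $U_0=PU_0P'$, its kernel is therefore bounded by $Ce^{-c|x-y|}$.

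For $b\ne0$, repeat (4.4), taking for $Y$ the operator whose reduced kernel is that of $U_0$. Both $Z^\dagger Z-P'$ and $ZZ^\dagger-P$ belong to $\mathcal G$ and vanish at $b=0$. The result is a unitary map $U_b\in\mathcal G$ from the model onto the band.

Now apply (4.3) to $K=U_b^\dagger HPU_b\in\mathcal G$:

$$h_B(R)=\rho^{-1}\int_{\rm cell}dx\int dy\ {\rm tr}\bigl[t_R(x,y)^\dagger k_b(x,y)\bigr].$$

The overlap of the Gaussian in (4.2) with the majorant in (3.3) is $O(e^{-c|R|})$. Also $(1+|R|)^ne^{-c|R|/2}\le C^{n+1}n!$. The Leibniz rule then gives (1.5), which proves Theorem 1. Setting $R=0$ gives (1.6).

For a non-degenerate band at $\phi=q/p$, we have $\gamma=0$ and $\rho=1/p$. Then $\mathcal T(R)$ is, up to sign, the lattice translation through $pR$. The $h_{B_0}(R)$ are therefore the Fourier coefficients of the dispersion relation, as in the Peierls substitution.

## 5. The expansion about a rational field

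From here on $q/p$ denotes the flux at $B_0$, in lowest terms with $p\ge1$. Operators are evaluated at $B_0$.

Let $H(k)=(\Pi+k)^2+V$ act on functions invariant under $T(pA_1)$ and $T(A_2)$, and let its eigenvalues be $E_1(k)\le E_2(k)\le\dots$. The band consists of the eigenvalues with $j_1<j\le j_2$. For $j=j_1,j_2$, the part of the spectrum below the gap has labels satisfying

$$j=pN_j+qM_j,\qquad N=N_{j_2}-N_{j_1}.\tag{5.1}$$

Let $G_n$ be the $n$th Taylor coefficient of the reduced resolvent kernel. That kernel solves

$$[(\Pi-b\mathcal A(x-y))^2+V-z]\,G=\delta(x-y).$$

Multiplication by $x-y$ becomes $i\nabla_k$ in the Bloch representation. Hence $G_0=(H(k)-z)^{-1}$, $G_{-1}=0$, and

$$G_n=G_0\Bigl[-\tfrac i2\bigl(\partial_1H\,\partial_2-\partial_2H\,\partial_1\bigr)G_{n-1}+\tfrac14\nabla_k^2G_{n-2}\Bigr],\tag{5.2}$$

where $\partial_i=\partial/\partial k_i$. For $n\ge1$ it follows that

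$$a_n=-\int\frac{d^2k}{4\pi^2}\oint\frac{dz}{2\pi i}\;z\,{\rm tr}\,G_n,\qquad \partial_Wa_n=-\int\frac{d^2k}{4\pi^2}\oint\frac{dz}{2\pi i}\;{\rm tr}(WG_n).\tag{5.3}$$

The $k$ integral is over the magnetic Brillouin zone, and $\partial_W$ is the derivative along a change $W$ of the potential. The second formula is the expansion of the identity $\partial_W\mathcal E=\tau(WP)$.

On a small complex neighbourhood of any $(k,z,V)$ with $z$ outside the spectrum of $H(k)$,

$$\|G_n\|_1\le C^nn^n\qquad(n\ge1).\tag{5.4}$$

To see this, estimate (5.2) in the norm of operators from $L^2$ to the Sobolev space $H^2$. Use Cauchy's inequality, reducing the radius in $k$ by $O(1/n)$ at each step. The trace norm follows because $G_0$ lies in the Schatten class of exponent $3/2$, and the embedding $H^2\subset H^1$ lies in that of exponent $3$.

The contour in (5.3) may depend on $k$, which allows the formula to be continued in $V$. Let $X$ be the Banach space of real continuous periodic potentials. A *touching* is a point where $E_j(k)=E_{j+1}(k)$ for $j=j_1$ or $j_2$, with $j\geq 1$. Let $V_0$ be the original potential, and let $\Omega$ be its connected component in the open set of potentials with no touching.

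Then $a_n$ extends holomorphically to a complex neighbourhood of $\Omega$, with $|a_n|\le C^nn^n$ locally uniformly. Both formulae (5.3) persist there by analytic continuation.

Two wavevectors are *equivalent* if they are related by the reciprocal superlattice, by the action of $T(A_1)$, or, when $B_0=0$, by $k\to-k$. The $p$ images of a Bloch state under powers of $T(A_1)$ have different Bloch multipliers.

## 6. Kernels which vanish on the diagonal

A change of potential acts on a degenerate level only through densities, and these can be linearly dependent. This section shows that such a dependence cannot persist on a submanifold of finite codimension.

Near a given eigenvalue of $H(k)$, choose an analytic orthonormal frame $\psi=(\psi_1,\psi_2,\dots)$ for the corresponding spectral subspace. Put $\Psi=e^{ik\cdot x}\psi$ and $\eta=\psi^\dagger H(k)\psi$, so that $H\Psi=\Psi\eta$. Consider kernels

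$$K=\sum_{\rm images}\Bigl[\Psi C\Psi^\dagger+\sum_i\partial_i\bigl(\Psi\Lambda_i\Psi^\dagger\bigr)\Bigr].\tag{6.1}$$

Here $C$ and $\Lambda_i$ are Hermitian matrices which are not differentiated. The images are the $p$ conjugates by powers of $T(A_1)$, together with the complex conjugate when $B_0=0$. A sum of two such kernels is also allowed, if they belong to inequivalent wavevectors or to different eigenvalues at the same wavevector.

The functions $\Psi_a$, $\partial_i\Psi_a$ and their images are linearly independent, being distinguished by their Bloch multipliers and their growth in $x$. So $K=0$ implies $C=\Lambda_i=0$. The one exception is $B_0=0$ with $2k$ in the reciprocal lattice $\Gamma^*$. There we take $\Psi$ and $C$ real and $\Lambda_i=0$, and the implication again holds.

*Let $S$ be an analytic submanifold of finite codimension in $\mathbb R^d\times X$, where $\mathbb R^d$ parametrises the wavevectors. Let $C$ and $\Lambda_i$ be analytic on $S$. Suppose that $[H,K]=0$ and $K(x,x)\equiv0$ at every point of $S$. Then $K=0$ at every point of $S$ with smooth potential, and such points are dense in $S$.*

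### *6.1 Response to a rapidly varying potential*

Locally $S$ is a graph with values in a finite-dimensional complement of its tangent space. This complement can be chosen to consist of smooth elements. Hence smooth points are dense in $S$. Fix one of them.

For each $\xi\in\Gamma^*$ there is a complexified tangent vector equal to $\delta V=e^{i\xi\cdot x}$ plus a bounded element of the complement. Define differential operators $\mathcal D_m(\xi)$ by $\mathcal D_{-1}=0$, $\mathcal D_0=|\xi|^{-2}$ and

$$|\xi|^2\mathcal D_m=-2(\xi\cdot\Pi)\mathcal D_{m-1}-[H,\mathcal D_{m-2}].\tag{6.2}$$

They are homogeneous of degree $-m-2$ in $\xi$. Since $[\Pi_1,\Pi_2]=iB_0$ is constant, induction gives

$$\mathcal D_m=|\xi|^{-2m-2}(-2\xi\cdot\Pi)^m+(\text{terms of order at most } m-2).\tag{6.3}$$

The function $f=e^{i\xi\cdot x}\sum_{m\le m_0}\mathcal D_m\Psi$ satisfies

$$Hf-f\eta=e^{i\xi\cdot x}\Psi+O(|\xi|^{-m_0-1}).$$

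The map $f\mapsto Hf-f\eta$ has a bounded inverse on the complement of the spectral subspace. The variation of $\Psi$ caused by $e^{i\xi\cdot x}$ is therefore $-f+O(|\xi|^{-m_0-1})$ in $L^2$, plus a bounded combination of the $\Psi_a$. The same holds after one differentiation in $k$. All other contributions to the variation of $K(x,x)$ are bounded in $C^\infty$, uniformly in $\xi$.

Write $\langle D\rangle=(DK)(x,x)$. The variation of $K(x,x)$ along $S$ vanishes. Integrate it against $e^{-i\xi\cdot x}$ times an arbitrary smooth periodic function, and let $\xi\to\infty$ along a ray of $\Gamma^*$. The terms bounded in $C^\infty$ decay faster than any power. Each power of $|\xi|$ must then vanish separately:

$$\langle\mathcal D_m(\xi)\rangle+\overline{\langle\mathcal D_m(-\xi)\rangle}=0 .$$

By homogeneity and continuity this holds for all $\xi\ne0$. In particular,

$${\rm Re}\,\langle\mathcal D_m(\xi)\rangle=0\qquad(m\text{ even}).\tag{6.4}$$

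### *6.2 Vanishing of the moments*

Let $\mu_m=\langle(\xi\cdot\Pi)^m\rangle$. Suppose that $m$ is odd, and that $\langle D\rangle=0$ for every $D$ of order less than $m$. This is true for $m=1$.

Any smooth kernel $L$ satisfies

$$[\Pi,L](x,x)=-i\nabla\bigl(L(x,x)\bigr).\tag{6.5}$$

Factors of $\Pi$ can therefore be moved from one side of $K$ to the other, which shows that $\mu_m$ is real. Equations (6.3) and (6.4) give ${\rm Re}\,\mu_{m+1}=0$.

If $B_0=0$, then $K$ is real. So $\mu_m$ is also imaginary, and vanishes.

If $B_0\ne0$, apply (6.5) to $L=DK$ and use $[H,K]=0$. This gives

$$\langle[H,D]\rangle=-2i\nabla\cdot\langle\Pi D\rangle+\nabla^2\langle D\rangle .$$

Take $D=(\xi\cdot\Pi)^m$, and use $[\Pi^2,\xi\cdot\Pi]=2iB_0(\xi_2\Pi_1-\xi_1\Pi_2)$. Reordering factors of $\Pi$ lowers the order by two, so the imaginary part of the equation is

$$B_0\,(\xi_2\partial_{\xi_1}-\xi_1\partial_{\xi_2})\,\mu_m=-\frac1{m+1}\nabla_x\cdot\nabla_\xi\,{\rm Re}\,\mu_{m+1}=0 .$$

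Thus $\mu_m$ is a rotationally invariant polynomial of odd degree in $\xi$, and again it vanishes.

In both cases (6.5) now shows that $\mu_{m+1}$ is real, hence zero. This completes the induction.

For each $y$, the function $K(\cdot,y)$ therefore vanishes to infinite order at $y$. It belongs to a finite-dimensional space of functions invariant under $H$. If it were non-zero, the subspace of functions vanishing to infinite order at $y$ would contain a non-zero solution of $Hf=Ef$. This contradicts strong unique continuation [21]. Hence $K=0$.

## 7. Deformation to a conical touching

The aim here is to find a point on the boundary of $\Omega$ at which the singularity of $a_n$ can be computed.

At a double eigenvalue, put $v_i=\partial_i\eta$ and define

$$w_i=\tfrac12{\rm tr}\,v_i,\qquad g_{ij}=\tfrac12{\rm tr}\,(v_i-w_i)(v_j-w_j),\qquad \mathsf D=\det g\,\det(g-ww^T).\tag{7.1}$$

A touching is *regular* if all of the following hold:

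- the eigenvalue is exactly double, and $2k\notin\Gamma^*$ if $B_0=0$;
- $\mathsf D\neq0$;
- $W\mapsto\psi^\dagger W\psi$ maps $X$ onto the Hermitian $2\times2$ matrices.

Near a regular touching, two of the three equations making $\eta$ scalar determine $k$. The third defines a hypersurface in $X$.

*If $N\ne0$, there is a smooth $V_*\in\partial\Omega$ which has just one touching up to equivalence, and this touching is regular.*

### *7.1 Exceptional touchings*

Say that a set has codimension at least $e$ if countably many analytic submanifolds of finite codimension at least $e$ cover it.

For the zero set $Z$ of finitely many analytic functions, it suffices to show that every submanifold contained in $Z$ has codimension at least $e$. Indeed, on a connected submanifold not contained in $Z$, one of the functions is not identically zero. Each of its zeros lies on a hypersurface defined by one of its derivatives, and countably many such hypersurfaces suffice. Repeating this step at most $e$ times gives the cover.

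Consider the following sets in $\mathbb R^d\times X$. In (a)–(d), the wavevectors of case (e) are excluded.

| | Condition | $d$ | $e$ |
|---|---|---|---|
| (a) | an eigenvalue of multiplicity at least three | 2 | 8 |
| (b) | two different double eigenvalues, at the same or at inequivalent wavevectors | 2 or 4 | 6 |
| (c) | a double eigenvalue with $\mathsf D=0$ | 2 | 4 |
| (d) | a double eigenvalue where $W\mapsto\psi^\dagger W\psi$ is not onto | 2 | 4 |
| (e) | $B_0=0$, and a multiple eigenvalue at a fixed $k$ with $2k\in\Gamma^*$ | 0 | 2 |

Each set has codimension at least $e$, as follows.

In cases (a), (b) and (e), the set is locally defined by the vanishing of the traceless part of $\eta$. This gives at least $e$ real equations. A change $W$ of the potential produces

$$\delta\eta=\psi^\dagger W\psi+[\eta,\omega],\qquad \omega=\psi^\dagger\delta\psi .\tag{7.2}$$

Where $\eta$ is scalar, any real combination of the equations therefore has $V$-differential proportional to $\int_{\rm cell}W(x)K(x,x)\,dx$. Here $K$ has the form (6.1) with $\Lambda_i=0$, and it commutes with $H$.

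In case (c), divide the set according to the order $l\ge1$ to which the polynomial $\mathsf D$ vanishes at $(v_1,v_2)$. Each piece is locally defined by the vanishing of the traceless part of $\eta$ and of the derivatives of $\mathsf D$ of order below $l$. Among these derivatives choose one, $F$, with non-zero differential $dF=\sum_i{\rm tr}(\Lambda_i\,dv_i)$. It provides the fourth equation.

Since $\mathsf D$ is invariant under unitary conjugation, $F$ vanishes on the orbit of $(v_1,v_2)$. Hence $\sum_i[v_i,\Lambda_i]=0$. This identity removes $\omega$ from the differential of $F$, which then corresponds to the second term of (6.1). It also shows that this term commutes with $H$.

Now suppose that one of these four sets contained a submanifold $S$ of codimension less than $e$. The differentials of the $e$ equations would be linearly dependent at every point of $S$. On an open subset where their rank is maximal, a non-trivial relation can be chosen analytically. The corresponding $K$ has vanishing diagonal, so $K=0$ by section 6. All the coefficients of the relation then vanish, which is a contradiction.

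In case (d), constant potentials already give the identity matrix. The set is thus defined by the vanishing of the Gram determinant of the three functions $K(x,x)$ with traceless $C$. By the same argument it contains no submanifold of finite codimension.

In every case $e\ge d+2$. It follows that a polygonal path in $X$ with generic vertices avoids the projections of all these sets. To see this, note that the map

$$(k,t,V',V'')\mapsto\bigl(k,(1-t)V'+tV''\bigr)$$

is a submersion. The preimage of a submanifold of codimension $e$ projects to $(V',V'')$ by a Fredholm map of index $d+1-e<0$. Its image is meagre by the Sard–Smale theorem [22].

### *7.2 Existence of a touching*

Since $N\ne0$, one of the two gaps has $N_j\ne0$. We need a polygonal path from $V_0$ such that every nearby path meets a touching.

If $q\ne0$ and $q$ divides $j$, this gap is a Landau gap at $V=0$, with Chern number $j/q$. By (5.1), $M_j\ne j/q$ at $V_0$. The gap must therefore close on any path from near $V_0$ to near $0$.

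Otherwise the gap is closed at $V=0$. In this case the touchings of gap $j$ contain a submanifold of codimension three in $\mathbb R^2\times X$.

- If $q\ne0$, the Landau level has multiplicity $|q|$ in $H(k)$. By (2.3), Fourier components of $W$ act on it as translations through $(p/q)\Gamma$, which are clock and shift matrices of size $|q|$. Each of the $q^2$ independent matrices occurs for infinitely many Fourier components, so the zeros of $L_l$ can be avoided. Hence $V\mapsto\eta$ is a submersion. Take the preimage of the matrices with an exactly double eigenvalue in the required position.
- If $q=0$, take a generic point on a line where the $j$th and $(j+1)$th of the energies $|k+\xi|^2$, $\xi\in\Gamma^*$, cross. Such a line exists, because the set of the $j$ lowest $\xi$ is not constant in $k$. The crossing is double. The difference of the two energies and one complex Fourier coefficient of $V$ make the traceless part of $\eta$ a submersion.

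By Baire's theorem and section 7.1, this submanifold contains a regular touching. Choose a path which crosses the associated hypersurface.

In either case, perturb the vertices generically, and let $V_*$ be the first point at which the path leaves $\Omega$. Its touching is regular and unique up to equivalence. Near $V_*$, the potentials with a touching form one hypersurface, on which both properties persist. At least one side of this hypersurface lies in $\Omega$. Smooth potentials are dense in the hypersurface, so $V_*$ can be taken smooth. This proves the statement.

Finally choose a smooth $W$ such that $\psi^\dagger W\psi$ is traceless, has square one, and is orthogonal to $v_1$ and $v_2$. In a suitable frame it is the Pauli matrix $\sigma_3$. Fix the sign of $W$ so that $V_*+tW\in\Omega$ for small $t>0$.

## 8. The singularity at the touching

This section determines the behaviour of

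$$\alpha_n(t)=\partial_ta_n(V_*+tW)$$

near $t=0$. Measure $k$ and $z$ from the touching. The two eigenvalues are $\bar E\pm s$, where $\bar E$ and $s^2$ are analytic and

$$s^2=\sum g_{ij}k_ik_j+t^2+\text{higher terms}.$$

By the Morse lemma with a parameter, there are analytic coordinates $u(k,t)\in\mathbb R^2$ and $m=t+O(t^2)$ such that $s^2=|u|^2+m^2$.

Suppose that the band contains the lower eigenvalue. The other case changes only the sign of the singular part.

### *8.1 Analytic structure*

*On the universal cover of a small punctured disc in $m$,*

$$\alpha_n=m^{-4n}A_n(m)+B_n(m)\log m,\tag{8.1}$$

*with $A_n$ and $B_n$ holomorphic in the full disc. Moreover $|\alpha_n|\le C^nn^n$ locally uniformly on the cover.*

The other eigenvalues of the band contribute holomorphic terms, bounded as in (5.4). So does the region outside the discs $|u|<\epsilon$ about the equivalent touchings. The boundaries of these discs move analytically with $t$, which adds the integral of a holomorphic form over a thin cylinder and preserves the bound.

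Inside a disc, put $\Delta=(z-\bar E)^2-s^2$. Then $\Delta\,G_0$ is holomorphic. By (5.2), so is $\Delta^{2n+1}{\rm tr}(WG_n)$. The latter is bounded by $C^nn^n$, by (5.4) on a fixed circle in $z$ and the maximum principle.

The residue of ${\rm tr}(WG_n)$ at $z=\bar E-s$ therefore has the form $s^{-4n-1}F_n(u,m,s)$. Here $F_n$ is holomorphic in all its arguments, regarded as independent. Integration on a circle of radius $|s|$ shows that $|F_n|\le C^nn^n$.

Include the Jacobian and average over the direction of $u$. The result is a holomorphic function of $|u|^2=s^2-m^2$, $m$ and $s$. For small $\epsilon$, the disc thus contributes

$$\int_m^{\sqrt{\epsilon^2+m^2}}s^{-4n}\,\tilde F_n(s,m)\,ds,$$

where $\tilde F_n$ is holomorphic and bounded by $C^nn^n$ for $|s|<2\epsilon$, $|m|<\epsilon/2$. Termwise integration in $s$ gives (8.1). Integration along paths which stay away from $s=0$ gives the bound.

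### *8.2 The leading coefficient*

Put $k=t\kappa$ and $z=t\zeta$. As $t\to0^+$, $tG_0$ converges to $\psi G_0^D\psi^\dagger$, where

$$G_0^D=(\kappa\cdot v+\sigma_3-\zeta)^{-1}.$$

The convergence is locally uniform for complex $\kappa$. By (5.2), $t^{2n+1}G_n$ converges in trace norm to $\psi G_n^D\psi^\dagger$. The $G_n^D$ satisfy the same recursion, with $v_i$ in place of $\partial_iH$ and without the Laplacian term. Equivalently, $G^D=\sum b^nG_n^D$ is the formal inverse of $\kappa\cdot v+\sigma_3-\zeta$ for the Moyal product $\star$ with $[\kappa_1,\kappa_2]_\star=ib$.

On a circle of radius $s$ about the lower eigenvalue, Cauchy's estimates give $\|G_n\|_1\le C_ns^{-2n-1}$. The residue is therefore $O((|k|+t)^{-2n})$. For $n\ge2$, dominated convergence shows that each disc contributes $t^{2-2n}(c_n+o(1))$ to $\alpha_n$, where

$$c_n=-\int\frac{d^2\kappa}{4\pi^2}\ {\rm Res}_{\rm lower}\ {\rm tr}(\sigma_3G_n^D).\tag{8.2}$$

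A linear change of $\kappa$, with determinant $J=\pm\sqrt{\det g}$, brings the symbol to the form

$$L=\kappa_1\sigma_1+\kappa_2\sigma_2+\sigma_3+(\theta\kappa_1-\zeta),\qquad J^2(1-\theta^2)=\det(g-ww^T).$$

This change multiplies $c_n$ by $J^n/|J|$, a factor which will be restored below.

First suppose $|\theta|<1$, and put $\lambda^2=1-\theta^2$. Let $\tilde L$ be $L$ with the sign of the last bracket reversed. Then

$$L\star\tilde L=Q+b\Sigma,\qquad \Sigma=-\sigma_3+i\theta\sigma_2,\qquad \Sigma^2=\lambda^2,$$

$$Q=\lambda^2(\kappa_1+\theta\zeta/\lambda^2)^2+\kappa_2^2+1-\zeta^2/\lambda^2 .$$

Consequently

$$G^D=\tilde L\star\int_0^\infty e^{-yb\Sigma}\,e_\star^{-yQ}\,dy .$$

The two poles have opposite signs, so the residue in (8.2) equals $\int d\omega/2\pi$ along $\zeta=i\omega$. On this line ${\rm Re}\,Q\ge c(1+|\kappa|^2+\omega^2)$. By homogeneity, all the integrals converge absolutely at each order $n\ge2$ in $b$.

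Mehler's formula for the harmonic oscillator gives

$$\int\frac{d^2\kappa}{4\pi^2}\,e_\star^{-yQ}=\frac{b}{4\pi\sinh(\lambda by)}\,e^{-y(1+\omega^2/\lambda^2)}.$$

The derivative terms in the product with $\tilde L$ integrate to zero. So do the terms of $\tilde L$ which are odd in $(\kappa,\omega)$, leaving only $\sigma_3$. Using ${\rm tr}\,e^{-yb\Sigma}=2\cosh(\lambda by)$ and integrating over $\omega$, we find that $c_n$ is the coefficient of $b^n$ in

$$-\frac1{4\pi^{3/2}}\int_0^\infty y^{-3/2}e^{-y}\,(\lambda by)\coth(\lambda by)\,dy .$$

Restoring $J$ gives, for even $n\ge2$,

$$c_n=-\frac{2^n\,\mathsf B_n\,\Gamma(n-\frac12)}{4\pi^{3/2}\,n!}\ \frac{[\det(g-ww^T)]^{n/2}}{\sqrt{\det g}},\tag{8.3}$$

where the $\mathsf B_n$ are the Bernoulli numbers.

The restriction on $\theta$ can be dropped. In the variable $\zeta-\theta\kappa_1$, the poles do not depend on $\theta$ and $G_n^D$ is a polynomial in $\theta$. Hence $c_n$ is a polynomial in $\theta$, and (8.3) holds for all values.

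Equivalent touchings have the same $c_n$. If there are $\nu$ of them, the coefficient of $m^{2-2n}$ in the Laurent series of $m^{-4n}A_n$ is $\nu c_n$. Since $|\mathsf B_n|/n!\sim2(2\pi)^{-n}$ and $\mathsf D\ne0$,

$$\frac{\log|c_n|}{n\log n}\to1\qquad(n\text{ even},\ n\to\infty).\tag{8.4}$$

## 9. Divergence of the Peierls expansion

It remains to transfer (8.4) from the boundary of $\Omega$ to its interior.

### *9.1 Propagation of the growth rate*

Call a sequence *subfactorial* if it is eventually bounded by $n^{\sigma n}$ for some $\sigma<1$.

*Let $f_n$ be holomorphic on a connected open set in $\mathbb C^d$, or on a connected cover of one, with $|f_n|\le C^nn^n$ locally uniformly. If $f_n$ is subfactorial at each point of a real set of positive Lebesgue measure, then it is subfactorial uniformly on every compact set.*

The functions $u_n=\log|f_n|/(n\log n)$ are plurisubharmonic and locally uniformly bounded above. Let $u^*$ be the upper semicontinuous regularisation of $\limsup u_n$. It is plurisubharmonic or identically $-\infty$, and it is at most one.

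The function $u^*$ equals $\limsup u_n$ outside a pluripolar set, and such a set has zero measure in $\mathbb R^d$ [23]. So $u^*<1$ somewhere, and by the maximum principle $u^*<1$ everywhere. Hartogs' lemma [23] now gives the uniform bound.

### *9.2 Proof of Theorem 2*

Let $V_0$ be smooth, with a band having $N\ne0$ at the flux $q/p$. Take $V_*$ and $W$ from section 7. Join $V_0$ to $V_*+t_0W$ by a polygon in $\Omega$ with smooth vertices, where $t_0>0$ is small. Let $Y$ be the finite-dimensional real space spanned by these vertices, $V_*$ and $W$.

Suppose that $a_n$ were subfactorial on a subset of positive measure of a small neighbourhood of $V_0$ in $Y$. By sections 5 and 9.1, it would be uniformly subfactorial on a complex neighbourhood of $V_*+t_0W$. By Cauchy's inequality, so would $\alpha_n(t)$ near $t_0$.

Apply section 9.1 again, on the cover used in (8.1). Then $\alpha_n$ is uniformly subfactorial along two turns of a circle about $m=0$. The difference between the two turns is $2\pi iB_n$. So $B_n$, and hence $m^{-4n}A_n$, is uniformly subfactorial on that circle.

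Cauchy's formula now shows that the Laurent coefficients $\nu c_n$ are subfactorial. This contradicts (8.4).

Together with the upper bound $|a_n|\le C^nn^n$, this proves (1.7) for almost every potential in $Y$ near $V_0$.

For fixed $q/p$, $j_1$ and $j_2$, the smooth potentials having such a band form an open set. We have shown that (1.7) holds on a dense subset of it. That subset is a $G_\delta$, since it equals

$$\bigcap_{l,\,n_0}\ \bigcup_{n\ge n_0}\bigl\{V:\ |a_n(V)|>n^{(1-1/l)n}\bigr\}.$$

There are countably many choices of $q/p$, $j_1$ and $j_2$. The union of the exceptional sets is therefore meagre.

Finally, multiplication by a non-vanishing analytic function preserves (1.7). By (1.6), the Taylor coefficients of ${\rm tr}\,h_B(0)$ also satisfy (1.7). This proves Theorem 2.

### *9.3 Consequences and limitations*

Rational fluxes are dense. For the potentials of Theorem 2 and bands with $N\ne0$, no effective Hamiltonian is therefore analytic in the field on any interval. Nor can $(n!)^2$ in (1.5) be replaced by $(n!)^\sigma$ with $\sigma<2$.

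The fields at which (1.7) holds form a $G_\delta$ set containing the rational ones. The expansion thus also diverges at a residual set of irrational fields.

At zero field, (1.7) says that the orbital susceptibilities of a generic two-dimensional band insulator grow factorially with their order. The series remains useful: by (1.5), truncation at an order proportional to $1/|B-B_0|$ gives an error exponentially small in $1/|B-B_0|$.

The proof needs only one of the two bounding gaps to have $N_j\ne0$. It does not settle the case where both have $N_j=0$, such as a whole Landau level broadened by a weak potential. Theorem 1 covers that case, but I have not proved divergence there. Theorem 2 is also a statement about generic potentials, and does not decide convergence for any one prescribed potential.
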